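\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\cal T}}
\newcommand{\C}{{\cal C}}

\begin{document}
\title{Local Gibbs measures on minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the local formulas of Kenyon, and of Boutillier, Cimasoni and de Tili\`ere, define dimer Gibbs measures on a minimal graph with no periodicity. In every genus, this happens if and only if the angles of the train-tracks are {\em separated}, and if and only if every finite piece of the graph, with its angles, extends to a periodic minimal graph. Every minimal graph has separated angles, and the angles of every bipartite isoradial graph are separated. The extension property was expected to hold for all monotone angle maps. We show by an example that it does not, and that the local formulas can then fail to define measures.
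\end{abstract}

\section{Introduction}

This paper is about explicit Gibbs measures for the dimer model on non-periodic planar graphs. A {\bf dimer configuration} is a set of edges meeting every vertex exactly once. Given positive edge weights, a {\bf Gibbs measure} is a probability measure on dimer configurations such that, given the configuration outside a finite set of edges, each admissible configuration inside has probability proportional to the product of its weights.

For periodic bipartite graphs, the ergodic Gibbs measures are described in \cite{KOS}. For isoradial graphs with critical weights, Kenyon \cite{Ken} found an inverse of the Kasteleyn operator whose entries depend only on a path between the two vertices. De Tili\`ere \cite[Theorem 1.1]{dT} proved that the minors of this inverse define a Gibbs measure on periodic isoradial graphs, and on the duals of rhombus-with-diagonals tilings with finitely many angles. For the latter she embeds a finite piece of a rhombus tiling in a periodic one. Applied to a general isoradial graph, this construction need not keep the graph bipartite.

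Boutillier, Cimasoni and de Tili\`ere \cite{BCT1,BCT2,BCT3} extended the local formula to {\bf minimal graphs} $G$ with Fock's weights \cite{Fock}. These weights are built from a real curve of any genus and an {\bf angle map} $\alpha$, which assigns a point of a circle to each train-track and is taken in a set $X_G$ of monotone maps. They obtain a two-parameter family of inverses $A^u$. These define Gibbs measures provided that $(G,\alpha)$ has the {\bf extension property}: every finite piece of $G$, with its angles, lies in a periodic minimal graph with a monotone angle map \cite[Theorem 62]{BCT3}. In \cite[Section 5.1]{BCT3} this property is conjectured for all minimal $G$ and all $\alpha\in X_G$; see also Condition $(*)$ of \cite{BCT2}. To our knowledge the question has remained open. The recent paper \cite{BBG} uses these measures for periodic angle maps.

We settle the question. A path between two faces crosses some train-tracks, on balance, from left to right, and others from right to left. Call $\alpha$ {\bf separated} if, for any two faces, the angles of these two families lie in disjoint arcs. Section \ref{sec2} gives the precise definitions, and Section \ref{sec3} the full form of the following result (Theorem \ref{main}).

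\begin{thm}\label{intro1}
Let $G$ be a minimal graph and $\alpha\in X_G$. In any genus, the following are equivalent: $\alpha$ is separated; $(G,\alpha)$ has the extension property; for some choice of the contours defining $A^u$, the formula
$$
\PP^u(w_1b_1,\dots,w_kb_k)=\Big(\prod_{i=1}^kK_{w_i,b_i}\Big)\det_{1\le i,j\le k}\big(A^u_{b_i,w_j}\big)
$$
defines a probability measure for every $u$. In that case it yields Gibbs measures.
\end{thm}

\begin{enumerate}
\item[$\bullet$] The proof is in Section \ref{sec4}. Passing from periodic extensions to a measure is the idea of \cite{dT}, and we use the periodic case of \cite{BCT3} as an input. The new parts are the construction of the extension and the necessity of separation.
\item[$\bullet$] The extension is obtained by cutting a hole in a periodic graph of Goncharov and Kenyon \cite{GK}, placing the given piece in the hole, and filling the gap with a theorem of Oh, Postnikov and Speyer \cite{OPS} on weakly separated sets. Critical weights on the finite graphs of that theory were studied by Galashin \cite{Gal}.
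\item[$\bullet$] Necessity uses the family $(\PP^u)$ near its frozen boundary. We do not decide whether positivity at a single $u$ forces separation, and we do not study the uniqueness or extremality of $\PP^u$.
\end{enumerate}

Section \ref{sec5} describes the range of the criterion.

\begin{thm}\label{intro2}
\begin{enumerate}
\item Every minimal graph has a separated minimal immersion. Hence it carries local Gibbs measures in every genus, and each of its finite subgraphs lies in a periodic minimal graph.
\item The angle map of a bipartite isoradial graph is separated. No periodicity, and no bound or finiteness assumption on the angles, is needed.
\item There are a minimal graph $G$ and a map $\alpha\in X_G$ which is not separated. For this pair the extension property fails, and no choice of contours makes all the $\PP^u$ probability measures.
\end{enumerate}
\end{thm}

Thus the conjecture of \cite{BCT3} is false as stated, and separation is exactly the hypothesis under which it holds.

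\section{Features of minimal graphs}\label{sec2}

\subsection{Train-tracks and angle maps}

Graphs are bipartite, locally finite and embedded in the plane, with bounded discs as faces. The {\bf quad-graph} $G^\diamond$ joins each vertex $v$ of $G$ to each adjacent face $f$. Its edges $vf$ are called {\bf corners}, and its faces are quadrilaterals, one for each edge of $G$. A {\bf train-track} is a maximal curve which crosses quadrilaterals from one side to the opposite side. It is oriented with white vertices on its left and black vertices on its right. The graph is {\bf minimal} if no train-track is closed or crosses itself, and no two train-tracks pass through two common crossings in the same order.

In a minimal graph each train-track divides the plane into a left and a right side. Two train-tracks are {\bf parallel} if they are disjoint and the right side of one contains that of the other. For a vertex $x$ of $G^\diamond$, let $\chi_T(x)$ be $1$ if $x$ is on the right of $T$, and $0$ otherwise. If $x$ belongs to the quadrilateral of an edge $wb$, with $w$ white and $b$ black, then
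\begin{equation}\label{mono}
\chi_T(w)\le\chi_T(x)\le\chi_T(b).
\end{equation}
Fix a face $f_0$, and define the {\bf label} $d(x)=\sum_T(\chi_T(x)-\chi_T(f_0))\,T$. Its coefficients sum to $0$ at faces, to $1$ at black vertices and to $-1$ at white ones. Let $\T(x,y)$ be the finite set of train-tracks with $x$ on their left and $y$ on their right.

An {\bf angle map} assigns to each train-track $T$ a point $\alpha_T$ of the unit circle of $\CC$. Let $T,T'$ cross the corners just before and just after an edge $e=wb$, in cclw (counterclockwise) order around $w$. Let $\theta_e$ be the length of the cclw arc from $\alpha_T$ to $\alpha_{T'}$. The map $\alpha$ is a {\bf minimal immersion} if $0<\theta_e<2\pi$ for all $e$ and, for all vertices $v$ and faces $f$,
\begin{equation}\label{imm}
\sum_{e\ni v}\theta_e=2\pi,\qquad \sum_{e\subset\partial f}(\pi-\theta_e)=2\pi .
\end{equation}
It is {\bf separated} if $\alpha(\T(f,f'))$ and $\alpha(\T(f',f))$ lie in disjoint arcs for all faces $f,f'$.

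A member of $\T(x,y)$ is never parallel to a member of $\T(y,x)$. Conversely, two non-parallel train-tracks belong to $\T(f,f')$ and $\T(f',f)$ for suitable faces: take the faces along an edge where they cross or, if they are disjoint, faces on their two outer sides. So a separated map satisfies
\begin{center}
(N)\quad distinct non-parallel train-tracks have distinct angles.
\end{center}

Triples of pairwise non-parallel train-tracks are cyclically ordered by the way they leave to infinity. The set $X_G$ consists of the maps which satisfy (N) and respect this order \cite{BCT1,BCT2}. If $G$ is periodic, parallel train-tracks are those with the same asymptotic direction, and the order is that of the directions.

\begin{thm}[\cite{BCT1}]\label{immthm}
A graph has a minimal immersion if and only if it is minimal. In that case every $\alpha\in X_G$ is a minimal immersion.
\end{thm}

\begin{remark}\label{psi}
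{\rm Let $\psi$ be a continuous, weakly increasing map of degree one of the circle. If $\psi\circ\alpha'$ is a minimal immersion, so is $\alpha'$. Indeed, interpolate linearly between a lift of $\psi$ and the identity. The $\theta_e$ vary continuously in $(0,2\pi)$, and their sums around a vertex or a face stay in $2\pi\ZZ$, so these sums are constant.}
\end{remark}

\subsection{Tiles}\label{tiles}

Let $\alpha$ be a minimal immersion, and put $p(x)=\sum_Td_T(x)\alpha_T\in\CC$. The {\bf tile} of a vertex $v$ of degree at least $3$ is the polygon whose vertices are the points $p(f)$, for $f$ adjacent to $v$. It is convex, positively oriented and inscribed in the unit circle centred at $p(v)$. The side dual to $e$ cuts off an arc of length $\theta_e$. Hence the angle between the sides dual to $e$ and $e'$ is $\pi-(\theta_e+\theta_{e'})/2$, and the second equation of (\ref{imm}) says that the angles at $p(f)$ add up to $2\pi$.

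Vertices of degree $2$ form finite chains, since faces are bounded. Each such chain corresponds to a single side, shared by the tiles of its two ends. Gluing the tiles along their sides gives a flat surface $S(\alpha)$, homeomorphic to the plane, and $p$ extends to a local isometry $S(\alpha)\to\CC$.

We call $\alpha$ {\bf complete} if $S(\alpha)$ is complete. Then $p$ is a covering map, hence a bijection, and the tiles tile the plane. A periodic minimal immersion of a periodic graph is complete, because $\ZZ^2$ acts cocompactly on $S(\alpha)$ by isometries.

\subsection{Plabic tilings}

Two $k$-subsets $I,J$ of a cyclically ordered finite set are {\bf weakly separated} if $I\setminus J$ and $J\setminus I$ lie in disjoint arcs. Represent the ground set by distinct unit vectors in cclw order, and a subset by the sum of its vectors. Let $\C$ be a collection of pairwise weakly separated $k$-subsets. A white (resp.\ black) {\bf clique} consists of all members of $\C$ which contain a given $(k-1)$-set (resp.\ lie in a given $(k+1)$-set), provided there are at least three. Its {\bf cell} is the convex hull of the corresponding points. A {\bf reduced plabic graph} is a finite bicoloured graph in a disc, attached to the boundary by some edges, whose train-tracks satisfy the conditions defining minimality.

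\begin{thm}[{\cite[Theorem 1.5 and Sections 9--11]{OPS}}]\label{ops}
\begin{enumerate}
\item If $\C$ is maximal for inclusion, its cells form an edge-to-edge tiling of a convex polygon, whose vertices are in bijection with $\C$.
\item In a reduced plabic graph, order the train-tracks cclw by their exit points, and label each face by the set of those having it on their right. These labels are pairwise weakly separated. Erase the vertices of degree $2$ and contract the edges whose ends have the same colour. The resulting graph is the planar dual of the embedded complex of cells of this collection. In particular its inner vertices correspond bijectively to the cliques.
\end{enumerate}
\end{thm}

\begin{lem}\label{lemplabic}
Let $G$ be a minimal graph.
\begin{enumerate}
\item Let $v\ne v'$ have degree at least $3$, with $d(v)=d(v')$. For every minimal immersion, the angles around $v$ and those around $v'$ lie in two arcs with disjoint interiors.
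\item $G$ has a separated minimal immersion.
\end{enumerate}
\end{lem}

\begin{proof}
Exhaust $G$ by finite connected sets of vertices with connected complements. With their outgoing edges they form reduced plabic graphs $\Gamma_r$. Mark a point on each train-track $T$, and let $T^r$ be the train-track of $\Gamma_r$ through this point. Given a finite connected part of $G^\diamond$, for large $r$ all its crossings with any $T$ lie on $T^r$. On this part, differences of labels are therefore the same in $G$ and in $\Gamma_r$.

1. For large $r$, the vertices $v$ and $v'$ belong to the same clique of $\Gamma_r$, so the contraction of Theorem \ref{ops} merges them. Hence they are joined by a sequence of distinct vertices with the same label, in which consecutive tiles share a side. All these tiles are inscribed in one circle, and each lies in a cap cut off by a side of the previous one. These caps are nested, which proves the claim.

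2. Along a subsequence of $r$, the cyclic order of the exit points of the $T^r$ is eventually constant on every finite set of train-tracks. Choose an injective angle map realizing the limiting order on the countable set of all train-tracks. It is separated by Theorem \ref{ops}. Each equation in (\ref{imm}) depends only on the cyclic order of finitely many angles. It holds for the order of exit points in $\Gamma_r$, since the cells are then embedded.
\end{proof}

\section{Gibbs measures on minimal graphs}\label{sec3}

\subsection{Fock's weights and the local formula}

This subsection follows \cite{Fock,BCT3}. Let $\Sigma$ be an M-curve, that is, a compact Riemann surface with an antiholomorphic involution $\sigma$ whose number of fixed circles is the genus plus one. These circles cut $\Sigma$ into two halves. Let $\Sigma^+$ be one closed half, let $A_0$ be one of its boundary circles, and put $U=\Sigma^+\setminus A_0$. We identify $A_0$ with the unit circle, preserving orientation; by Remark \ref{psi} the choice is irrelevant. Let $\Theta$ be the Riemann theta function, $E$ the prime form and $t$ a real vector. Divisors of degree zero are mapped to the Jacobian, using a fixed lift of each point of $A_0$.

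Let $\alpha$ be a minimal immersion, and let $D(x)=\sum_Td_T(x)[\alpha_T]$, a divisor on $A_0$. For an edge $wb$ with adjacent faces $f,f'$, and with $T,T'$ as in the definition of $\theta_e$, set
$$
K_{w,b}=\frac{E(\alpha_T,\alpha_{T'})}{\Theta(t+D(f))\,\Theta(t+D(f'))}.
$$
The weight of this edge is $|K_{w,b}|$. For any black $b$ and white $w$,
$$
g_{b,w}(u)=\Theta(t+u+D(w))\,\Theta(-t+u-D(b))\prod_{y\in A_0}E(y,u)^{D_y(w)-D_y(b)}
$$
is a meromorphic $1$-form on $\Sigma$. We use three of its properties.
\begin{enumerate}
\item[(P1)] $K_{w,b}$ and $g_{b,w}$ depend only on the values of $D$ at the vertices of $G^\diamond$ involved.
\item[(P2)] All poles of $g_{b,w}$ are on $A_0$, where the theta factors do not vanish. Under (N), the poles are the angles of $\T(w,b)$ and the zeros on $A_0$ are the angles of $\T(b,w)$, with multiplicity. There are two more poles than such zeros.
\item[(P3)] If $wb$ is an edge, $K_{w,b}\,g_{b,w}$ has two simple poles, with residues $1$ and $-1$.
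\end{enumerate}

A {\bf choice of contours} is a choice, for each pair $(b,w)$, of a point $x(b,w)\in A_0$ which is not a pole of $g_{b,w}$. For $u\in U$ put
$$
A^u_{b,w}=\frac1{2\pi i}\int_{\sigma(u)}^ug_{b,w},
$$
along a $\sigma$-symmetric path meeting $A_0$ only at $x(b,w)$, whose second half lies in $\Sigma^+$. The value depends on the path only through the arc between poles which contains $x(b,w)$. The {\bf local formula} is, for distinct edges $w_ib_i$,
\begin{equation}\label{formula}
\PP^u(w_1b_1,\dots,w_kb_k)=\Big(\prod_{i=1}^kK_{w_i,b_i}\Big)\det_{1\le i,j\le k}\big(A^u_{b_i,w_j}\big).
\end{equation}
In genus $0$, $U$ is the unit disc, $\Theta=1$ and $E(y,u)=u-y$. The weights are then the critical weights $2\sin(\theta_e/2)$, and the formula of \cite{Ken,dT} is the case $u=0$.

\begin{thm}[\cite{BCT3}]\label{periodic}
If $G$ is a periodic minimal graph and $\alpha\in X_G$, there is a choice of contours for which (\ref{formula}) defines a Gibbs measure for every $u\in U$.
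\end{thm}

This is \cite[Theorem 62]{BCT3} for a periodic graph, where its hypothesis is trivially satisfied. Genus $0$ is a limit of genus $1$, see \cite[Section 8.1]{BCT2}.

\subsection{Statement of result}

Let $V_0$ be a finite connected set of vertices of $G$. A pair $(G',\alpha')$ {\bf extends} $V_0$ if there is an injection of $V_0$ into $G'$ preserving colours, degrees, the edges within $V_0$, the cyclic order of the edges at each vertex, and the angle at each corner.

\begin{thm}\label{main}
Let $\alpha$ be a minimal immersion of $G$ satisfying {\rm (N)}, for instance any $\alpha\in X_G$. Fix $\Sigma$ and $t$. The following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $\alpha$ is separated.
\item[{\rm (ii)}] Every finite connected set of vertices is extended by a periodic minimal graph $G'$ with a map $\alpha'\in X_{G'}$.
\item[{\rm (iii)}] For some choice of contours, (\ref{formula}) defines a probability measure on dimer configurations of $G$ for every $u\in U$.
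\end{enumerate}
When they hold, there is a choice of contours for which all the $\PP^u$ are Gibbs measures. One may take for $x(b,w)$ any zero of $g_{b,w}$ on $A_0$, whenever there is one. If $G$ has no vertex of degree $2$, the operators $A^u$ in {\rm (iii)} are unique.
\end{thm}

\section{Proof of Theorem \ref{main}}\label{sec4}

Three propositions are needed. Proposition \ref{complete} gives separation in the complete case. It is used in Proposition \ref{extension}, which constructs the periodic extension. Proposition \ref{necessity} is the converse. They are put together in Section \ref{final}.

\subsection{Complete immersions}

\begin{proposition}\label{complete}
A complete minimal immersion is separated.
\end{proposition}

\begin{proof}
Suppose separation fails for $f,f'$. Give the sign $+$ to the members of $\T(f,f')$ and the sign $-$ to those of $\T(f',f)$. There are equally many of each sign, and $p(f')-p(f)=\sum\pm\alpha_T$. If there is only one of each, their angles coincide, which contradicts the injectivity of $p$.

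Otherwise we can order these train-tracks cyclically according to their angles, breaking ties so that the sign changes at least four times. If no tie involves both signs, this is our assumption. If one does, make a tied pair of opposite signs adjacent, in the order which alternates with some other pair of opposite signs.

We claim that there are distinct points $\alpha'_T$ of the circle, in this cyclic order, with $\sum\pm\alpha'_T=0$. Cut the cyclic sequence at a global minimum of the partial sums of the signs, and at the next three local extrema. This gives four groups, with sums $a,-b,c,-d$, where $a,b,c,d>0$ and $a+c=b+d$.

There are distinct points $z_1,\dots,z_4$ in cclw order with $az_1+cz_3=bz_2+dz_4$. If $a=c$ and $b=d$, take two diameters. If, say, $a\ne c$, take an interior point close to the circle. Two different chords through it are divided by it in the ratio $c:a$, and at least one is divided in the ratio $d:b$. Choose distinct chords $z_1z_3$ and $z_2z_4$ among these, and reflect the picture if necessary.

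The map $(z_1,\dots,z_4)\mapsto az_1-bz_2+cz_3-dz_4$ is a submersion at this point. So we can split each $z_i$ into nearby distinct points, one for each member of its group, and keep the signed sum equal to zero. This proves the claim.

Choose a smooth, weakly increasing map $\psi$ of degree one with $\psi(\alpha'_T)=\alpha_T$ for these train-tracks. For every other train-track choose $\alpha'_T\in\psi^{-1}(\alpha_T)$. By Remark \ref{psi}, $\alpha'$ is a minimal immersion. Triangulate the tiles of $S(\alpha')$ and $S(\alpha)$ in the same way, and let $\Phi:S(\alpha')\to S(\alpha)$ be the homeomorphism which is affine on each triangle.

On a triangle, the linear part of $\Phi$ is that of the real-affine map of $\CC$ which agrees with $\psi$ at three points of the circle. Since $\psi$ is smooth, this interpolant extends continuously to triples with repeated points, by Hermite interpolation. It is therefore bounded uniformly over all triples, and $\Phi$ is Lipschitz. As $S(\alpha)$ is complete, so is $S(\alpha')$. The map $p$ associated with $\alpha'$ is then injective. But it takes the same value at $f$ and $f'$, a contradiction.
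\end{proof}

\subsection{Periodic extension}

\begin{proposition}\label{extension}
Let $\alpha$ be a separated minimal immersion of $G$. Every finite connected set of vertices $V_0$ is extended by a periodic minimal graph $G'$ with a periodic map $\alpha'\in X_{G'}$.
\end{proposition}

\begin{proof}
Enlarge $V_0$ so that it contains every chain of vertices of degree $2$ that it meets, together with the ends of this chain. Let $F_0$ be the set of faces adjacent to $V_0$, and take $f_0\in F_0$. Let $y_1,\dots,y_n$ be the distinct angles at the corners of $V_0$, in cclw order; $n\ge3$. On $V_0\cup F_0$ we view $D$ as a vector of $\ZZ^n$, so that $p=\sum_jD_jy_j$.

Call two vectors of $\ZZ^n$ {\bf compatible} if their difference changes sign at most twice cyclically, zeros being ignored. By separation, the vectors of $D(F_0)$ are pairwise compatible. By (N), two vertices of $V_0$ with the same $D$ have the same $d$, so Lemma \ref{lemplabic}(1) applies to them.

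\medskip\noindent{\it Step 1: a periodic background.}
Choose integers $s_1<\dots<s_{n-1}$ whose sum is $1$ modulo $n-1$. Put $h_j=(1,s_j)$ for $j<n$, and $h_n=-\sum_{j<n}h_j$. These vectors are primitive, pairwise non-collinear and in cclw order, and they sum to zero. By \cite[Theorem 2.5]{GK}, there is a $\ZZ^2$-periodic minimal graph $H$ whose quotient on the torus has exactly $n$ train-tracks, of classes $h_1,\dots,h_n$.

Give the angle $y_j$ to all train-tracks of direction $h_j$. This map is in $X_H$ and is periodic, so it is a complete minimal immersion. By Proposition \ref{complete}, the vectors $D(f)\in\ZZ^n$ of the faces of $H$ are pairwise compatible.

A face $f$ of $H$ at position $z$ in the periodic embedding satisfies $D_j(f)=\det(z,h_j)+O(1)$. There is $c>0$ such that $|\det(z,h_j)|\ge c|z|$ for all $j$, with at most one exception, for which $z$ is nearly collinear with $h_j$. The signs of $\det(z,h_j)$ change exactly twice, and an exceptional index has one positive and one negative neighbour. Hence, for large $|z|$, subtracting a vector of $D(F_0)$ from $D(f)$ leaves exactly two sign changes.

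So we can fix $R$ such that every face of $H$ with $|p(f)|\ge R$ is compatible with all of $D(F_0)$, and such that the tiles of $V_0$ lie in the disc of radius $R-3$. Let $F_1$ be the set of faces of $H$ with $R\le|p(f)|\le R+20$. Call {\bf ring tiles} the tiles of $H$ with all their vertices in $F_1$. Tiles have diameter at most $2$, so the ring tiles cover a neighbourhood of the circle $\gamma$ of radius $R+10$. The vectors of $D(F_0)\cup D(F_1)$ are pairwise compatible.

\medskip\noindent{\it Step 2: from vectors to sets.}
Choose $M$ larger than the absolute values of all coordinates of these vectors. Order the set ${\cal N}=\{1,\dots,n\}\times\{-M+1,\dots,M\}$ lexicographically, and encode a vector $D$ by
$$
I(D)=\{(j,m)\in{\cal N}: m\le D_j\}.
$$
The sets obtained from $F_0\cup F_1$ have $nM$ elements each, and they are pairwise weakly separated. Call this collection $\C$.

Give the {\bf index} $(j,m)$ to a corner across which $D_j$ passes between $m-1$ and $m$. In $H$ the indices, with $m\in\ZZ$, are in bijection with the train-tracks. Fix a large integer $L\ge2M$. Then choose points $y_{j,m}$ of the circle, very close to $y_j$ and $L$-periodic in $m$, which are distinct and in cclw order on ${\cal N}$. From now on, draw all tiles with the vector $y_{j,m}$ at corners of index $(j,m)$. Up to a common translation, a face of $F_0\cup F_1$ is then drawn at the sum of the vectors of its set $I(D)$.

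By Remark \ref{psi}, the perturbed angle map on $H$ is a minimal immersion. It is $L\ZZ^2$-periodic, so its tiles still tile the plane. If $L$ is large and the perturbation is small, then:
\begin{itemize}
\item the ring tiles still cover a neighbourhood of $\gamma$;
\item the tiles of $V_0$ lie inside $\gamma$ and are disjoint from the ring tiles;
\item the translates of $\gamma$ by the periods are at distance more than $20$ from one another.
\end{itemize}

\medskip\noindent{\it Step 3: filling the hole.}
Complete $\C$ to a maximal weakly separated collection. By Theorem \ref{ops}, its cells tile a convex polygon. Each tile of $V_0$ and each ring tile is the convex hull of part of a clique of its own colour.

Two of these tiles which come from the same clique have disjoint interiors. For two ring tiles this holds because they belong to one tiling of the plane, and for one tile of each kind it was just arranged. For two tiles of $V_0$ it follows from Lemma \ref{lemplabic}(1). Indeed, the two vertices have the same $D$, so a given $y_j$ is replaced by the same $y_{j,m}$ at both.

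Cut the cells along the sides of all these tiles. We obtain an edge-to-edge tiling of the polygon by coloured inscribed polygons, among which are the ring tiles and the tiles of $V_0$. The polygon is convex and contains $\gamma$, so it contains the disc bounded by $\gamma$. Near $\gamma$ the new tiling coincides with that of $H$. Replace the tiling of $H$ inside $\gamma$ by the new one, and do the same inside every translate of $\gamma$, shifting the indices accordingly. The result is a periodic tiling of the plane.

Let $G'$ be its dual graph, with vertices of degree $2$ inserted as follows. On a side which corresponds to a chain in $V_0$, insert that chain. On any other side between tiles of the same colour, insert one vertex of the opposite colour. Then $G'$ is bipartite and periodic, and it contains $V_0$ with its edges and cyclic orders.

Each vertex of $(G')^\diamond$ has a set of indices as its label. Inside $\gamma$ we add to each subset of ${\cal N}$ all $(j,m)$ with $m\le -M$, so that the labels match those of $H$ along $\gamma$. Across a corner, the label changes by one index. If two adjacent faces have labels $I$ and $I'$, the white and black vertices of the edge between them have labels $I\cap I'$ and $I\cup I'$. So the index is constant along train-tracks, and the $y_{j,m}$ form an angle map on $G'$. Its tiles are the polygons of our tiling. By the computation of Section \ref{tiles}, it satisfies (\ref{imm}). Hence $G'$ is minimal, by Theorem \ref{immthm}.

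\medskip\noindent{\it Step 4: removing the perturbation.}
The angle map of Step 3 is periodic, hence separated by Proposition \ref{complete}. So train-tracks of $G'$ with the same index $(j,m)$ are parallel. Together they bound the region where the label contains $(j,m)$, and they have this region on their right. If there were more than one, two of them would bound a common complementary component and have it on the same side. They would then not be parallel. So there is exactly one.

The region has been modified only within a bounded distance of the train-track $(j,m)$ of $H$. Therefore the train-track $(j,m)$ of $G'$ has direction $h_j$. Give it the angle $y_j$. This defines a periodic map $\alpha'\in X_{G'}$, which agrees with $\alpha$ at the corners of $V_0$.
\end{proof}

\subsection{Necessity of separation}

In this subsection $\alpha$ satisfies (N), and we fix a choice of contours as in (iii). For $y\in A_0$ not a pole of $g_{b,w}$, put
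$$
a_{b,w}(y)=\lim_{u\to y}A^u_{b,w}.
$$
By the residue theorem, $a_{b,w}$ is constant between consecutive poles, vanishes at $x(b,w)$, and jumps at each pole by the residue, up to sign. In particular it has a non-zero jump at every simple pole. For distinct edges $e=wb$ and $e'=w'b'$, write
$$
g=g_{b,w'},\quad a=a_{b,w'},\qquad g'=g_{b',w},\quad a'=a_{b',w}.
$$

\begin{lem}\label{two}
The following hold, and also with $e$ and $e'$ exchanged.
\begin{enumerate}
\item Every zero of $g$ on $A_0$ is a pole of $g'$.
\item A common pole of $g$ and $g'$ is simple for both, and is the angle of a train-track passing through both $e$ and $e'$.
\item $aa'=0$ away from the poles of $g$ and $g'$.
\item If $y$ is a pole of $g'$ but not of $g$, then $a(y)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
1. By (\ref{mono}), $\T(b,w')\subset\T(w,b')$. Apply (P2).

2. Let $T\in\T(w',b)$ and $T'\in\T(w,b')$ be distinct, and suppose they are parallel. If the right side of $T$ is contained in that of $T'$, both separate $w$ from $b$, so they cross at $e$. In the other case they cross at $e'$. Both cases are absurd, so $\alpha_T\ne\alpha_{T'}$ by (N). A common pole thus comes from a train-track belonging to both sets, and no other member of either set has the same angle. Such a train-track separates $w$ from $b$, and $w'$ from $b'$.

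3. By (\ref{formula}), the indicators of $e$ and $e'$ have covariance
\begin{equation}\label{cov}
-K_{w,b}K_{w',b'}\,A^u_{b,w'}A^u_{b',w}.
\end{equation}
Let $u$ tend to a point of $A_0$ which is not a pole of $g$, $g'$ or $g_{b,w}$. By (P3), $\PP^u(e)$ tends to an integer, hence to $0$ or $1$. So the variance of the indicator of $e$ tends to $0$, and therefore (\ref{cov}) tends to $0$. Since $aa'$ is locally constant, the claim follows.

4. Suppose $a(y)\ne0$. By 3, $a'$ vanishes on both sides of $y$. So $g'$ has zero residue at $y$, and the pole has order $m\ge2$. Take a local coordinate $z$ centred at $y$ in which $\sigma$ is complex conjugation. Then, for some $c\neq0$,
$$
A^u_{b',w}=c\,(z^{1-m}-\bar z^{1-m})+o(|z|^{1-m}).
$$
This is unbounded along a suitable ray, while $A^u_{b,w'}\to a(y)\ne0$. But the covariance (\ref{cov}) is bounded by $1$.
\end{proof}

\begin{proposition}\label{necessity}
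Under {\rm (N)} and {\rm (iii)}, $\alpha$ is separated.
\end{proposition}

\begin{proof}
We prove the following statement for all distinct edges $e,e'$.
\begin{quote}
(S) $A_0$ is the union of two closed arcs $J,J'$ with disjoint non-empty interiors, such that the poles of $g$ lie in $J$, those of $g'$ lie in $J'$, $a=0$ on the interior of $J'$, and $a'=0$ on the interior of $J$.
\end{quote}
Call two edges neighbours if they are consecutive around a vertex. We fix $e'$ and move $e$ along a shortest path of neighbours starting from $e'$.

Suppose first that $e$ and $e'$ share a vertex. Then $g$ and $g'$ are the forms attached to these two edges. By (P3), $a$ is non-zero on exactly one of the two open arcs between the poles of $g$, and similarly for $a'$. These arcs are disjoint by Lemma \ref{two}(3). So (S) holds, with $J$ the closure of the first.

Now assume (S) for $(e,e')$, and replace $e$ by a neighbour $e_1\ne e'$. Suppose $e_1=wb_1$ shares the white vertex of $e$; the other case is the same with the roles of $g$ and $g'$ exchanged. Then $g'$ and $a'$ are unchanged, while $g,a$ become $g_1=g_{b_1,w'}$ and $a_1=a_{b_1,w'}$. Since $b$ and $b_1$ lie on a common face, $d(b_1)-d(b)$ is a difference of two train-tracks. So $g_1$ has at most one pole which is not a pole of $g$, and this pole is simple.

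Let $J''$ be the smallest closed subarc of $J'$ containing the poles of $g'$. Then $a'=0$ outside $J''$. If $J''$ is a single point, this point is a multiple pole of $g'$ by (P2). By Lemma \ref{two}(2) and (4), it is not a pole of $g_1$, and $a_1$ vanishes there. A small arc around it can then serve as the new $J'$.

Otherwise let $y$ be an endpoint of $J''$. We claim that $a_1$ vanishes just inside $J''$ near $y$. If $y$ is not a pole of $g_1$, this is Lemma \ref{two}(4). If it is, then $y$ is a simple pole of $g'$. So $a'$, which vanishes just outside $J''$, is non-zero just inside, and the claim follows from Lemma \ref{two}(3).

The interior of $J''$ contains no pole of $g$, so it contains at most one pole of $g_1$, a simple one. As $a_1$ vanishes near both ends, it cannot jump exactly once. Hence there is no such pole, and $a_1=0$ on the interior of $J''$. This proves (S) for $(e_1,e')$, with $J''$ as the new $J'$.

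Finally, let $f,f'$ be faces, and choose distinct edges $e$ on $f$ and $e'$ on $f'$. By (\ref{mono}), $\T(f,f')\subset\T(w,b')$ and $\T(f',f)\subset\T(w',b)$. So the angles of these two families lie in $J'$ and in $J$ respectively. They have no angle in common, by (N), so they lie in disjoint arcs.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{final}

Proposition \ref{extension} gives (i)$\Rightarrow$(ii), and Proposition \ref{necessity} gives (iii)$\Rightarrow$(i).

Assume (ii). Exhaust $G$ by finite connected sets $V_r$, all adjacent to $f_0$, and let $(G_r,\alpha_r)$ be periodic graphs extending them, with $f_0$ as base face. By (P1), $K$ and the forms $g_{b,w}$ are the same in $G$ and in $G_r$ for vertices of $V_r$. Theorem \ref{periodic} provides contours and Gibbs measures $\PP_r^u$ on $G_r$. For a given pair $(b,w)$ there are only finitely many arcs between poles. After passing to a subsequence, the arc containing $x(b,w)$ is therefore eventually constant for every pair. This defines a choice of contours on $G$.

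For any finite set of edges, the right-hand side of (\ref{formula}) now equals their $\PP^u_r$-probability for all large $r$. By inclusion--exclusion and Kolmogorov's theorem, (\ref{formula}) defines a probability measure $\PP^u$ on sets of edges. On each finite set of edges it coincides with $\PP_r^u$ for large $r$. In particular, every vertex is covered exactly once almost surely.

The Gibbs property is equivalent to the following identities: two configurations on a finite set of edges which differ along alternating cycles have probabilities proportional to their weights. Each identity involves finitely many edges, so it passes from $\PP^u_r$ to $\PP^u$. This proves (iii), with Gibbs measures.

It remains to identify the contours. Given $b$ and $w'$, choose distinct edges $e\ni b$ and $e'\ni w'$. By Lemma \ref{two}(1) and (4), $a_{b,w'}$ vanishes at every zero of $g_{b,w'}$ on $A_0$. So moving $x(b,w')$ to such a zero does not change $A^u_{b,w'}$.

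If $b$ has degree at least $3$, we can choose $e$ so that $e$ and $e'$ are not crossed by the same pair of train-tracks. By (P2) and Lemma \ref{two}(2), $g'$ then has a pole which is not a pole of $g$. By Lemma \ref{two}(4) we may move $x(b,w')$ to this pole, which does not depend on the choice of contours. Hence $A^u_{b,w'}$ is unique. \qed

\section{Separated and non-separated angle maps}\label{sec5}

This section proves Theorem \ref{intro2}. Its first part is Lemma \ref{lemplabic}(2) combined with Theorem \ref{main}.

\subsection{Isoradial graphs}

Consider a locally finite edge-to-edge tiling of the plane by convex polygons inscribed in unit circles, with bipartite dual graph $G$. Assume that the circumcentres of adjacent polygons are symmetric with respect to their common side. This is automatic when each polygon contains its circumcentre, possibly on its boundary. It thus covers isoradial graphs, including the rhombus-with-diagonals tilings of \cite{dT}.

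To a corner $vf$, assign the unit vector from the circumcentre of $v$ to the point $f$ if $v$ is white, and its opposite if $v$ is black. By the symmetry assumption this vector is constant along train-tracks. The resulting angle map has the given polygons as tiles, so it is a complete minimal immersion. By Proposition \ref{complete} it is separated. This proves the second part of Theorem \ref{intro2}. By Theorem \ref{main}, formula (\ref{formula}) defines Gibbs measures on every such graph, in every genus and for every $u\in U$.

\subsection{A monotone angle map which is not separated}

Let $G$ have vertex set $\ZZ^2$, with $(i,j)$ white when $i+j$ is even. Its edges are all the vertical unit edges, the edges $(i,j)(i+1,j)$ with $i\ge0$ and $i+j$ even, and the mirror images of the latter in the vertical axis. It consists of two halves of the hexagonal lattice glued along this axis, and it is invariant under the half-turn about the origin.

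Train-tracks follow the paths which turn as far right as possible at white vertices, and as far left as possible at black ones. They are:
\begin{itemize}
\item for $i\ge1$, the column $C_i=\{i\}\times\ZZ$ going down, and the column $C_{-i}=\{-i\}\times\ZZ$ going up;
\item for $k\in\ZZ$, the path $R_k$ which comes from the south-east along a staircase to $(0,2k)$, goes up to $(0,2k+2)$, and leaves to the north-east along a staircase;
\item the image $L_k$ of $R_k$ under the half-turn.
\end{itemize}
Two distinct $R_k$ cross once. Each $R_k$ crosses each $C_i$ with $i\ge1$ twice, in opposite orders. It also crosses one $L_m$ twice on the axis, in opposite orders. The only other crossings are the images of these under the half-turn. So $G$ is minimal.

For $i,i'\ge1$, the parallel pairs are $(C_i,C_{i'})$, $(C_{-i},C_{-i'})$, $(C_{-i},R_k)$ and $(C_i,L_k)$. A triple of pairwise non-parallel train-tracks therefore either consists of paths $R_k$ and $L_m$ only, or has the form $(C_i,R_k,R_{k'})$ or $(C_{-i},L_k,L_{k'})$. In particular, {\em no such triple contains both $C_i$ and $C_{-i'}$}. The cclw order at infinity is: the $R_k$ with $k$ increasing, the $C_{-i}$, the $L_k$ with $k$ increasing, the $C_i$.

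Choose a strictly increasing sequence $(\rho_k)_{k\in\ZZ}$ in $(0,\pi/4)$, and let the angles have arguments
$$
R_k:\ \rho_k,\qquad C_i:\ \frac\pi2,\qquad C_{-i}:\ \frac{3\pi}4,\qquad L_k:\ \pi+\rho_k\qquad(i\ge1).
$$
This map satisfies (N) and respects the order of each triple listed above. So $\alpha\in X_G$.

Let $f$ and $f'$ be the faces containing $(-\frac32,\frac12)$ and $(\frac32,\frac12)$. The segment between these points crosses three vertical edges. The train-tracks going up along them form $\T(f,f')=\{C_{-1},R_0,R_{-1}\}$. Those going down form $\T(f',f)$, which consists of $C_1$ and two paths $L_m$. The angles of $R_0$, $C_1$, $C_{-1}$, $L_m$ are in cclw order and belong alternately to the two families. Hence $\alpha$ is not separated. By Theorem \ref{main}, (ii) and (iii) both fail, which proves the third part of Theorem \ref{intro2}. \qed

\begin{remark}
{\rm In this example the zeros and poles of $g_{b,w}$ interlace on $A_0$ for $w=(-2,0)$ and $b=(3,0)$. So membership of $X_G$ does not by itself guarantee contours separating zeros from poles, as used in \cite{BCT2,BCT3}. The cause is that parallelism is not transitive in $G$: the column $C_{-1}$ is parallel to $R_0$ and to $R_1$, which cross. This cannot happen in a periodic graph, so Theorem \ref{periodic} is unaffected. For the same reason, $G$ violates Condition $(*)$ of \cite{BCT2}, which asks that parallel train-tracks remain parallel in the extension. Without that clause, the condition holds for every minimal graph, by the first part of Theorem \ref{intro2}.}
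\end{remark}

\end{document}
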